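\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\om{\omega}
\def\ga{\gamma}
\def\ka{\kappa}
\def\eps{\epsilon}
\def\vth{\vartheta}
\def\cM{\mathcal M}
\def\cV{\mathcal V}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cP{\mathcal P}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{Self-Sustained Rotating Shock Waves for the Compressible Euler System in an Annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-dimensional unsteady full Euler system in an annulus, with a constant supersonic state on the inner circle and a constant pressure on the outer circle. Such data are known to determine a steady circular shock. We prove that they can also support exact time-periodic solutions, in which a non-circular shock rotates rigidly for all time without any forcing. This holds for every adiabatic exponent and every radially supersonic incoming flow, with or without angular velocity. Given any interval of shock positions, rotating shocks bifurcate from a circular shock in that interval in every sufficiently wide annulus. No spectral assumption is made.
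\end{abstract}

\section{Introduction}

This paper concerns the motion of a polytropic gas in the annulus $\Omega=\{x\in\mathbb R^2: r_0<r=|x|<r_1\}$ under the unsteady Euler system
\begin{equation}\label{euler}
\begin{cases}
\p_t\rho+\operatorname{div}(\rho{\bf u})=0,\\
\p_t(\rho{\bf u})+\operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\\
\p_t(\rho B-p)+\operatorname{div}(\rho B{\bf u})=0.
\end{cases}
\end{equation}
The pressure is $p=A\rho^\ga$, where $\ga>1$ and $A$ is an increasing function of the entropy. The sound speed, the enthalpy and the Bernoulli function are
\[
c=\sqrt{\ga p/\rho},\qquad h=\frac{c^2}{\ga-1},\qquad B=\frac12|{\bf u}|^2+h .
\]
In polar coordinates we write ${\bf u}=U_1{\bf e}_r+U_2{\bf e}_\theta$ and $\Psi=(\rho,U_1,U_2,A)$. The boundary conditions are
\begin{equation}\label{bc}
\Psi=(\rho_0,U_{10},U_{20},A_0)\ \text{ on } r=r_0,\qquad p=p_{ex}\ \text{ on } r=r_1 .
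\end{equation}
All the data are constants, and $U_{10}>c(\rho_0,A_0)$.

This is the model form of the nozzle problem of Courant and Friedrichs \cite{CF}, in which a shock takes the position that produces the given exit pressure. Weng, Xin and Yuan \cite{WXY} classified the steady radially symmetric solutions with angular velocity. For $p_{ex}$ in a certain interval there is exactly one such solution with a shock, and the state just behind the shock can be subsonic, sonic or supersonic. They left open the stability of these shocks. Behind this lies a more basic question: must a shock flow with the steady symmetric data \eqref{bc} settle down to a steady state?

The known theorems for divergent nozzles point to a positive answer. Dynamical stability has been proved for symmetric or quasi-one-dimensional flows in \cite{Liu,XY,RXX,OS}. For shocks without angular velocity, structural stability among steady flows was proved in two dimensions in \cite{LXY} and in three dimensions in \cite{WX}. For shock-free transonic spiral flows see \cite{WXY2,WY}. Time-periodic nozzle and annulus flows have also been constructed, see \cite{QWYZ,YZ} and their references. These flows are one-dimensional, and their period is imposed by the data.

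We show that the answer is negative. Problem \eqref{euler}--\eqref{bc} has piecewise smooth entropy solutions whose shock front is
\[
r=r_b+\eps\cos m(\theta-\om t)+o(\eps),\qquad \om>0,
\]
for all $t\in\mathbb R$. They exist for every $\ga>1$, for every incoming flow in \eqref{bc}, and in every sufficiently wide annulus, at suitable exit pressures. Moreover, each of the outward shocks in \cite{WXY}, including the supersonic-supersonic and supersonic-sonic ones, is a bifurcation point of such waves for suitable outer radii.

Rotating instabilities of radial flows are familiar in physics. Spiral motions of standing accretion shocks appear in simulations \cite{BM}. At the linear level they are explained by a feedback between sound and advected waves \cite{Fo,YF}. An incompressible swirling flow between porous cylinders has a related linear instability \cite{IM}. On the rigorous side, Texier and Zumbrun \cite{TZ} proved Hopf bifurcation for viscous shocks, assuming that eigenvalues cross the imaginary axis. Temple and Young \cite{TY} constructed one-dimensional time-periodic Euler flows without shocks. We know of no earlier construction of a periodically moving shock for the Euler system in a bounded domain with time-independent data.

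The proof has two parts. First we find a neutral mode of the linearized problem. A sound wave of low frequency deforms the shock, and the deformed shock sheds entropy and vorticity. At distance $\om^{-1/2}$ this advected wave acts as a source of sound which is much stronger than the shock itself. If its phase is right, the sound returns amplified. The exit absorbs only a fraction $O(1/r_1)$ of the sound, so gain and loss can balance in a wide annulus. A nonzero angular velocity makes the phase turn like $\log\om$, and then every large wave number can be used. The reduction to a forced second order ordinary differential equation follows \cite{Fo,YF}.

The second part is the nonlinear problem. In the frame rotating with the shock it is a steady free boundary problem of mixed type, with one or two sonic curves. The linearized operator loses a derivative, so the standard bifurcation theorems do not apply. We use Lagrangian coordinates with the pressure and the flow slope as unknowns, as in \cite{Chen,LXY}. We combine a symmetrizer \cite{Fr} with Galerkin's method, in the spirit of \cite{Ku,WXY2}. As in \cite{AY}, a topological degree replaces the transversality condition.

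Section \ref{sec2} contains the main theorem and the reformulation of the problem. The neutral modes are found in Section \ref{sec3}, and the nonlinear waves are constructed in Section \ref{sec4}.

\section{Rotating shock flows in an annulus}\label{sec2}

We use the following facts from \cite[Theorems 2.1 and 3.1 and their proofs]{WXY}. Let $\ka_1=r_0\rho_0U_{10}$ and $\ka_2=r_0U_{20}$, and let $B_0$ be the value of $B$ at the entrance.

The data at $r_0$ determine a steady flow $\bar\Psi^-(r)$ on $[r_0,\infty)$, whose radial velocity is supersonic and strictly increasing. A circular shock at any $r_b>r_0$ joins it to a steady flow $\bar\Psi^+(r;r_b)$ on $[r_b,\infty)$, which extends smoothly a little to the left of $r_b$. Both flows have constant entropy and satisfy
\[
r\rho U_1=\ka_1,\qquad rU_2=\ka_2,\qquad B=B_0 .
\]
Behind the shock $0<U_1<c$, and both $U_1$ and $|{\bf u}|/c$ have negative derivatives and tend to $0$. The value $A^+$ of $A$ behind the shock is strictly increasing in $r_b$. At the shock,
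\begin{equation}\label{prandtl}
\bar U_1^+\bar U_1^-=\frac{\ga-1}{\ga+1}\Big(2B_0-\frac{\ka_2^2}{r_b^2}\Big).
\end{equation}
For fixed $r_1$ the exit pressure $\bar p^+(r_1;r_b)$ is strictly decreasing in $r_b$. So we may use $r_b$ as a parameter in place of $p_{ex}$.

\medskip
{\bf Problem I.} Find a number $\om\ne0$, a nonconstant $2\pi$-periodic function $f$ with values in $(r_0,r_1)$, and a $C^1$ function $\Psi^+(r,\vth)$ on $\{f(\vth)\le r\le r_1\}$ such that
\[
\Psi(t,r,\theta)=\begin{cases}\bar\Psi^-(r),& r<f(\theta-\om t),\\ \Psi^+(r,\theta-\om t),& r>f(\theta-\om t)\end{cases}
\]
is a weak solution of \eqref{euler} in $\mathbb R\times\Omega$ which satisfies \eqref{bc} and the entropy condition $[p]>0$. Here $[\,\cdot\,]$ is the value behind the shock minus the value ahead of it.

\begin{definition}
Let $\mathcal K$ be a compact set of pairs $(r_b,r_1)$ with $r_0<r_b<r_1$. We say that \emph{rotating shocks with $m$ lobes bifurcate from $\mathcal K$} if the following holds for every integer $n\ge1$. There are $\eps_0,C>0$ such that, for each $\eps\in(0,\eps_0]$, Problem I has a solution for some $(r_b,r_1)\in\mathcal K$ with $p_{ex}=\bar p^+(r_1;r_b)$. This solution is $2\pi/m$-periodic in $\vth$ and satisfies $C^{-1}\le\om\le C$ and
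\begin{equation}\label{mainest}
\|\Psi^+-\bar\Psi^+(\cdot\,;r_b)\|_{C^n}\le C\eps,\qquad \|f-r_b-\eps\cos m\vth\|_{C^n}=o(\eps)\quad(\eps\to0).
\end{equation}
\end{definition}

Call a positive integer $m$ \emph{admissible} if either $U_{20}\neq0$, or $U_{20}=0$ and $m\equiv4\pmod 8$.

\begin{theorem}\label{main}
Let $\ga>1$, $U_{10}>c(\rho_0,A_0)$ and $U_{20}\in\mathbb R$.
\begin{enumerate}[(A)]
\item Let $I\subset(r_0,\infty)$ be a compact interval of positive length. For every sufficiently large admissible $m$ there is $R_m$ such that, for every $r_1\ge R_m$, rotating shocks with $m$ lobes bifurcate from $I\times\{r_1\}$.
\item Let $r_b>r_0$. For every sufficiently large admissible $m$ and every $R>r_b$, there is a compact interval $J\subset(R,\infty)$ such that rotating shocks with $m$ lobes bifurcate from $\{r_b\}\times J$.
\end{enumerate}
In both cases $\om r_1^{2/(3m-2)}$ lies between two positive constants which do not depend on $r_1$ or $\eps$.
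\end{theorem}

\begin{remark}
{\it Since $I$ is arbitrary, the bifurcation points become dense among the shock positions as $r_1\to\infty$. Each rotating shock has exactly the same boundary data as a steady solution of \cite{WXY}. It stays within $C\eps$ of that solution and never converges. Hence no asymptotic stability theorem for non-symmetric perturbations can hold uniformly for $r_b\in I$.}
\end{remark}

\begin{remark}
{\it If $U_{20}=0$, the data are invariant under all rotations and reflections, and the shock rotates nevertheless. Its mirror image rotates in the opposite direction.}
\end{remark}

\begin{remark}
{\it The waves have small amplitude. The exit pressure in (A) and the outer radius in (B) may depend on $\eps$. We do not determine the direction of the bifurcation or the stability of the waves.}
\end{remark}

\subsection{Reformulation in Lagrangian coordinates}

For a flow depending only on $r$ and $\vth=\theta-\om t$, set
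\[
u=U_1,\qquad v=U_2-\om r,\qquad w=v/u .
\]
The material derivative is $u\p_r+r^{-1}v\p_\vth$. By conservation of mass there is a function $y$ with $\ka_1dy=r\rho u\,d\vth-\rho v\,dr$. If $u>0$, we may use $(r,y)$ as coordinates, and
\begin{equation}\label{dtheta}
d\vth=\frac{\ka_1}{r\rho u}\,dy+\frac wr\,dr .
\end{equation}
The material derivative becomes $u\p_r$. Behind the shock $r=\xi(y)$ we solve
\begin{equation}\label{lag}
\p_r(rU_2)=-\frac r{\ka_1}\p_yp,\qquad \p_r\frac{\ka_1}{r\rho u}=\frac1r\p_yw,\qquad \p_rA=0,
\end{equation}
together with
\begin{equation}\label{bern}
\tfrac12(u^2+v^2)+h-\tfrac12\om^2r^2=B_0-\om\ka_2 .
\end{equation}
The left side of \eqref{bern} is $B-\om rU_2$, so \eqref{bern} also holds for $\bar\Psi^\pm$. On the shock we require
\begin{equation}\label{rh}
\Big[\frac{\ka_1}{\rho u}\Big]+\xi'[w]=0,\qquad \ka_1[v]=\xi'[p],\qquad \ka_1[u]+(\xi+w^-\xi')[p]=0 .
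\end{equation}

A solution of \eqref{lag}--\eqref{rh} with $u>0$ which is $2\pi$-periodic in $y$ gives a weak solution of \eqref{euler}. Indeed, the form \eqref{dtheta} is closed on both sides of the shock, and also across it by the first condition in \eqref{rh}. Choose its primitive so that $\vth=y+\int_{r_b}^r w^-r^{-1}dr$ ahead of the shock. Then $\p_y\vth>0$ and $\vth(r,y+2\pi)=\vth(r,y)+2\pi$ everywhere, so the change of coordinates can be inverted.

The equations \eqref{lag} give the balance of angular momentum, mass and entropy. Differentiating \eqref{bern} along streamlines then gives the balance of radial momentum. Along the shock, the normal times the length element is $(\xi+w^-\xi',-\xi')\,dy$, and the relative mass flux is $\ka_1dy$. So \eqref{bern} and \eqref{rh} are the Rankine-Hugoniot conditions for the rotating front.

\subsection{The linearized problem}

Introduce the quantities
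\[
\zeta=\xi-r_b,\quad s=\frac1\ga\log\frac A{A^+},\quad \ell=rU_2-\ka_2,\quad z=1-\frac{\ka_1}{r\rho u}+\frac{\ga s}{\ga-1},
\]
which vanish for the circular shock. From now on, $u,v,\rho,p,c,h$ and $M=u/c$ refer to the flow $\bar\Psi^+(r;r_b)$, and $u^-,p^-$ refer to $\bar\Psi^-$. In particular $v=\ka_2/r-\om r$. We write $\delta$ for the deviation from $\bar\Psi^+$ at the same $r$. To first order,
\[
\ell=r\,\delta v,\qquad z=\frac{\delta u}u+\frac{\delta p}{\rho c^2}+\frac s{\ga-1},\qquad u\,\delta u+v\,\delta v+\frac{\delta p}\rho+hs=0 .
\]
Hence $(1-M^2)\,\delta u/u=z+v\ell/(rc^2)$, and
\begin{equation}\label{flux}
-\begin{pmatrix} r\,\delta p/\ka_1\\ \delta w/r\end{pmatrix}=\cM\begin{pmatrix}\ell\\ z\end{pmatrix}+\begin{pmatrix}hs/u\\0\end{pmatrix},\qquad \cM=\begin{pmatrix}d&a\\-b&d\end{pmatrix},
\end{equation}
where
\[
a=\frac u{1-M^2},\qquad d=\frac v{ru(1-M^2)},\qquad b=aK,\qquad K=\frac{c^2-u^2-v^2}{r^2u^2c^2}.
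\]
The problem is elliptic where $K>0$ and hyperbolic where $K<0$. The matrix $\cM$ is always invertible, and
\[
\det\cM=\frac{u^2+v^2}{r^2u^2(1-M^2)}\ge\frac1{r^2},\qquad 
{\bf g}:=\cM^{-1}\begin{pmatrix}h/u\\0\end{pmatrix}=\frac h{u^2+v^2}\begin{pmatrix}rv\\ 1-(u^2+v^2)/c^2\end{pmatrix}.
\]

By \eqref{bern}, the state of the gas is a smooth function of the radius, the pressure, $w$ and $A$. As the unknown of the nonlinear problem we take
\[
V=(V_1,V_2)^t=-\cM^{-1}\big(r\,\delta p/\ka_1,\ \delta w/r\big)^t .
\]
By \eqref{flux}, $(\ell,z)^t=\mathcal G(r,V,s)$ for a smooth function $\mathcal G=V-{\bf g}s+O(|V|^2+s^2)$. The system \eqref{lag} and the exit condition are exactly
\begin{equation}\label{exact}
\p_r\big(\mathcal G(r,V,s)\big)=\cM\,\p_yV,\qquad s=s(y),\qquad (dV_1+aV_2)|_{r=r_1}=0 .
\end{equation}

The state behind a shock is a smooth function of the state ahead of it and of the position, direction and speed of the front. Thus \eqref{bern}--\eqref{rh} can be written, for small $(\zeta,\zeta')$, as
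\begin{equation}\label{shock}
V|_{r=\xi}=\mathcal H(\zeta,\zeta'),\qquad s=\mathcal S(\zeta,\zeta'),
\end{equation}
with smooth functions which vanish at the origin. Put $\Delta=u^--u>0$ and $\chi=u/u^-$ at $r=r_b$. Both steady flows satisfy $(\ka_1u+rp)'=\rho U_2^2+p$, and $[p]=\ka_1\Delta/r_b$. So the linearization of \eqref{rh} is
\begin{equation}\label{linrh}
\begin{gathered}
\ell=\Delta\zeta',\qquad z=\frac{\chi v}{ru^2}\Delta\zeta'+\frac{\ga s}{\ga-1},\\
s=s_L:=\frac\Delta h\Big(\frac{uu^-+U_2^2}{ru^-}\,\zeta-(1-\chi)\frac vr\,\zeta'\Big),
\end{gathered}
\end{equation}
with all coefficients evaluated at $r_b$. It follows that $\p_{\zeta'}\mathcal H(0,0)=\Delta{\bf e}$, where ${\bf e}=(e_1,e_2)^t$ and
\[
e_1=\frac{u^2+\chi v^2}{u^2+v^2},\qquad e_2=\frac vr\Big(\frac{\chi p^-}{u^2p}+(1-\chi)\Big(\frac1{c^2}-\frac1{u^2+v^2}\Big)\Big).
\]
Here we used $p-p^-=\rho u\Delta$. Since $u<c$,
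\begin{equation}\label{esign}
e_1>0,\qquad\text{and}\qquad e_2\ne0\ \text{ whenever } K(r_b)\le0 .
\end{equation}

Now let $\phi(r)=\int_{r_b}^rd(r')\,dr'$, and insert
\[
\zeta=\Delta^{-1}e^{iky},\qquad s=s_0e^{iky},\qquad (\ell,z)=(ikF(r),G(r))\,e^{ik(y+\phi)}
\]
into the linearized equations. They reduce to
\begin{equation}\label{ode}
F'=aG+\frac hu\,s_0e^{-ik\phi},\qquad G'=k^2bF,\qquad F(r_b)=1,\quad G(r_b)=G_0,
\end{equation}
where, at $r=r_b$,
\[
s_0=\frac1h\Big(\frac{uu^-+U_2^2}{ru^-}-ik(1-\chi)\frac vr\Big)\ne0,\qquad G_0=\frac{ik\chi v}{ru^2}+\frac{\ga s_0}{\ga-1}.
\]
At the exit, $dV_1+aV_2=D_ke^{ik(y+\phi)}$, where
\[
D_k=D_k(r_b,r_1,\om):=(F'+ikdF)(r_1).
\]
So the neutral modes are the zeros of $D_k$. Clearly $D_0>0$ and $D_{-k}=\overline{D_k}$.

\section{Neutral modes in a wide annulus}\label{sec3}

In case (A) we replace $I$ by a small subinterval. In case (B) we let $I$ be a small compact interval around the given $r_b$. By \eqref{esign} this can be done so that one of the two conditions
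\begin{equation}\label{cases}
{\rm(a)}\ \ e_2\neq0,\qquad\qquad {\rm(b)}\ \ e_2^2<K(r_b)e_1^2
\end{equation}
holds on the whole set $\{r_b\in I,\ 0\le\om\le\om_0\}$, for some $\om_0>0$. All estimates and limits in this section are uniform in $r_b\in I$.

A closed rectangle $\cP\subset\mathbb R^2$, with a continuous map to the parameters $(r_b,r_1,\om)$, is called \emph{critical for $m$} if
\begin{enumerate}[(i)]
\item $D_m\ne0$ on $\p\cP$, and the winding number of $D_m$ along $\p\cP$ is $\pm1$;
\item $D_k\ne0$ on $\cP$ for $k=2m,3m,\dots$.
\end{enumerate}

\begin{proposition}\label{linear}
Let $m$ be admissible and sufficiently large. In case (A), for every sufficiently large $r_1$ there is a critical rectangle on which $r_1$ is fixed and $r_b\in I$. In case (B) there are critical rectangles on which $r_b$ is fixed and $r_1$ is arbitrarily large. On all these rectangles $r_1\om^{3m/2-1}$ stays in a fixed compact subset of $(0,\infty)$.
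\end{proposition}

\subsection{The homogeneous equation}

After rescaling the velocity and the time we may assume $(\ga-1)B_0=1$. Put $q=\ka_1(\ga A^+)^{1/(\ga-1)}$, which is strictly increasing in $r_b$. Then
\begin{equation}\label{bg}
c^2=1-\frac{\ga-1}2\Big(u^2+\frac{\ka_2^2}{r^2}\Big),\qquad ru\,c^{2/(\ga-1)}=q .
\end{equation}
By the implicit function theorem, $c$ and $ru/q$ are smooth functions of $(r^{-2},r_b)$ which equal $1$ at $r=\infty$. Let $\tau(r)=\log r+O(r^{-2})$ be a primitive of $a/q$, and let a dot denote $d/d\tau$. The homogeneous system $Y'=aZ$, $Z'=k^2bY$ associated with \eqref{ode} becomes
\begin{equation}\label{hom}
\ddot Y=k^2QY,\qquad Z=\dot Y/q,\qquad Q=q^2K .
\end{equation}
For a continuous function $\phi_0(r_b)$ we have
\begin{equation}\label{expand}
\begin{gathered}
Q=1-\om^2r^2+O(\om+r^{-2}),\qquad d=\Big(\frac{\ka_2}{qr}-\frac{\om r}q\Big)\big(1+O(r^{-2})\big),\\
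\phi=\frac{\ka_2}q\log r-\frac{\om r^2}{2q}+\phi_0+O\big(r^{-2}+\om\log(2+r)\big).
\end{gathered}
\end{equation}
The error terms in the first line obey the same bounds after applying $r\p_r$ any number of times.

The sign of $Q$ is that of $c^2-u^2-v^2=(c^2-|{\bf u}|^2)+2\om\ka_2-\om^2r^2$, and $c^2-|{\bf u}|^2$ has a positive derivative. So we can fix a large $R_0>\max I$, and then decrease $\om_0$, so that
\begin{itemize}
\item $c^2-u^2-v^2$ has a positive derivative on $[r_b,R_0]$;
\item $Q\ge\frac12$ and $r\tau'\ge\frac9{10}$ on $[R_0,1/(2\om)]$, and this interval contains $2R_0$;
\item $\dot Q\le-\frac14$ on $[1/(2\om),\infty)$, and $Q$ has one zero $r_s\le2/\om$ there.
\end{itemize}
Thus $\{r\ge r_b:Q\ge0\}$ is an interval $[r_c,r_s]$ with $r_b\le r_c<R_0$. For $\om=0$ we set $r_s=\infty$. For a solution of \eqref{hom} write $N=k|Y|+|\dot Y|$.

\begin{lemma}\label{growth}
Let $k\geq1$, and let $\om_0$ be small.
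\begin{enumerate}[(1)]
\item Every solution satisfies $N(r)\le Ck^{2/3}N(r')$ for $r,r'\in[r_b,r_c]$, and $N(r)\le Ck^{2/3}r_1^2N(r')$ for $r,r'\in[r_s,r_1]$.
\item If $Y\ge0\ge\dot Y$ on $[r_c,r_s)$, then $N$ is decreasing there, and $N(r)\le(R_0/r)^{k/3}N(r_c)$ for $R_0\le r\le r_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tilde Q=\max(|Q|,k^{-2/3})$ and $H=|\dot Y|^2+k^2\tilde Q|Y|^2$. Where $Q\le0$,
\[
|\dot H|\le\Big(\Big|\frac{d}{d\tau}\log\tilde Q\Big|+k^{2/3}{\bf 1}_{\{|Q|<k^{-2/3}\}}\Big)H .
\]
Let $\bar Q=1+\max|Q|$ on the interval in question. By the properties of $Q$ listed above, the integral of the bracket is at most $\log(k^{2/3}\bar Q)+C$. Also $C^{-1}k^{-2/3}N^2\le H\le C\bar QN^2$. Hence $N(r)\le Ck^{2/3}\bar QN(r')$.

(2) Here $\dot N=k\dot Y-k^2QY\le-k\min(1,Q)N$. For small $\om_0$, the integral of $\min(1,Q)\,d\tau$ from $R_0$ to $r\le r_s$ is at least $\frac13\log(r/R_0)$.
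\end{proof}

If $Y$ solves \eqref{hom}, then $(FZ-GY)'=s_0(h/u)Ze^{-ik\phi}$. We shall always have $r_1\ge\om^{-2}$, so that $r_1>r_s$ and $d(r_1)<0$. Define
\[
\Lambda[Y]=Z(r_b)-G_0Y(r_b)+s_0\Big(\int_{r_b}^{r_1}\frac huZe^{-ik\phi}dr+\frac{hZe^{-ik\phi}}{ikud}\Big|_{r_1}\Big).
\]
With $\tilde F=F+hs_0e^{-ik\phi}/(ikud)$ we obtain
\begin{equation}\label{dual}
\Lambda[Y]=(\tilde FZ-GY)(r_1),\qquad D_k=(aG+ikd\tilde F)(r_1).
\end{equation}
We also need the truncated functional
\[
\Lambda_0[Y]=Z(r_b)-G_0Y(r_b)+s_0\int_{r_b}^{r_s}\frac huZe^{-ik\phi}dr .
\]

\subsection{Large wave numbers}

\begin{lemma}\label{lop}
There are $k_0\ge3$ and $C$ with the following property. If $k\ge k_0$ and $0\le\om\le\om_0$, then every real solution $Y$ as in Lemma \ref{growth}(2) satisfies
\[
C^{-1}N(r_b)\le|\Lambda_0[Y]|\le CN(r_b).
\]
\end{lemma}

\begin{proof}
The vector ${\bf y}=(Z,-ikY)^te^{-ik\phi}$ satisfies ${\bf y}'=-ik\cM^t{\bf y}$. Hence, for any vector function ${\bf f}$,
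\[
\int{\bf f}\cdot{\bf y}\,dr=-\frac1{ik}(\cM^{-1}{\bf f})\cdot{\bf y}+\frac1{ik}\int(\cM^{-1}{\bf f})'\cdot{\bf y}\,dr .
\]
Apply this first to ${\bf f}=(h/u,0)^t$ and then to ${\bf f}={\bf g}'$. All the coefficients are bounded by $Cr^C$, uniformly in $\om$. Moreover $|s_0|\le Ck$ and $(ik,G_0)^t+s_0{\bf g}(r_b)=ik{\bf e}+O(1)$. Therefore
\[
|\Lambda_0[Y]-{\bf e}\cdot{\bf y}(r_b)|\le\frac Ck\Big(N(r_b)+\int_{r_b}^{r_s}r^CN\,dr\Big)+Cr_s^CN(r_s),
\]
where the last term is absent if $\om=0$. By Lemma \ref{growth} the right side is at most $Ck^{-1/3}N(r_b)$ for large $k$.

Since $Y$ is real, $|{\bf e}\cdot{\bf y}|^2=e_1^2Z^2+k^2e_2^2Y^2$ at $r_b$. In case (a) of \eqref{cases} this is comparable to $N(r_b)^2$.

In case (b), $Q\ge Q_0>0$ near $r_b$. Integrate \eqref{hom} over a $\tau$-interval of length $1/k$ starting at $r_b$, and use the convexity of $Y$. This gives $|\dot Y|\ge Q_0(kY-|\dot Y|)$ at $r_b$. So $e_1^2Z^2$ is already comparable to $N(r_b)^2$.
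\end{proof}

For $\om=0$ the function $Q-1$ is integrable in $\tau$. Hence \eqref{hom} has a unique solution $Y^0$ with $r^kY^0\to1$ at infinity, and it is positive and decreasing on $[r_c,\infty)$. By Lemma \ref{lop},
\begin{equation}\label{Ek}
E_k(r_b):=\Lambda_0[Y^0]\big|_{\om=0}\ne0\qquad(k\ge k_0).
\end{equation}
The function $E_k$ is continuous on $I$.

\begin{lemma}\label{high}
For each $m$ there is $k_1$ such that $D_k\ne0$ whenever $k\ge k_1$, $\om>0$ is sufficiently small, and $\om^{-2}\le r_1\le\om^{-2m}$. The smallness of $\om$ does not depend on $k$.
\end{lemma}

\begin{proof}
Call a quantity \emph{moderate} if it is bounded by $C(kr_1)^C$. Let $Y^e$ solve \eqref{hom} with $Y^e=1$ and $aZ^e=-ikd$ at $r_1$. By \eqref{dual}, $D_k=-a(r_1)\Lambda[Y^e]$. By Lemma \ref{growth}(1), $Y^e$ and $Z^e$ are moderate on $[r_s,r_1]$. The quantity $\Im(\overline{Y^e}Z^e)$ is constant in $r$, and at $r_1$ it equals $k|d|/a\ge1$.

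Define real solutions $Y_1,Y_2$ by
\[
Y_1(r_s)=0,\quad Z_1(r_s)=-1,\qquad Y_2(r_c)=0,\quad Y_2(r_s)=1 .
\]
On $[r_c,r_s]$ the function $Y_2$ is convex in $\tau$ and lies between $0$ and $1$. By \eqref{hom} and Lemma \ref{growth}(1), $Y_2$ and $Z_2$ are moderate on $[r_b,r_s]$.

Write $Y^e=c_1Y_1+c_2Y_2$. Then $c_2=Y^e(r_s)$ is moderate and $|\Im(\bar c_2c_1)|\ge1$, so $1/c_1$ is moderate. The difference $\Lambda[Y^e]-c_1\Lambda_0[Y_1]$ is moderate too. If $D_k=0$, it follows that
\[
|\Lambda_0[Y_1]|\le C(k\om^{-2m})^C .
\]
On the other hand, Lemmas \ref{growth} and \ref{lop} apply to $Y_1$ and give
\[
|\Lambda_0[Y_1]|\ge C^{-1}k^{-2/3}(r_s/R_0)^{k/3}\ge C^{-1}k^{-2/3}\om^{-k/4}.
\]
These two bounds are incompatible for large $k$.
\end{proof}

\subsection{Fixed wave numbers}

The next lemma computes the reflection coefficient $\cR_k$ of the shock together with its advected wave.

\begin{lemma}\label{fixed}
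Fix $m\ge k_0$ and $k\in\{m,2m,\dots\}$. Let $\om\to0^+$ while $r_1\om^{3m/2-1}$ stays in a compact subset of $(0,\infty)$. Then $D_k$ is the product of a continuous nowhere vanishing function and
\[
\cR_k-\frac{1+\mu}{1-\mu},\qquad\text{where }\ \mu=\frac{q+o(1)}{r_1}\ \text{ is real}.
\]
The functions $\cR_k$ and $\mu$ are continuous in the parameters, and for a real constant $\theta_k$,
\begin{align}
\cR_k&=e^{i(2k\om r_1+\theta_k)}+o(1),\label{phase}\\
\frac{r_1}{2q}\log|\cR_k|&=\begin{cases}r_1\om^{3m/2-1}\Im\big(T(r_b)\,\om^{im\ka_2/(2q)}\big)+o(1),&k=m,\\ o(1),&k\ge2m.\end{cases}\label{gain}
\end{align}
Here $T$ is the continuous nowhere vanishing function
\begin{equation}\label{T}
T=C_m\frac{s_0e^{-im\phi_0}}{q^3E_m}\,\Gamma(\nu)\Big(\frac{2q}m\Big)^\nu e^{i\pi\nu/2},\qquad \nu=1+\frac m2-\frac{im\ka_2}{2q},
\end{equation}
where $s_0$ is taken at $k=m$, $\om=0$, and $C_m>0$ does not depend on $r_b$.
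\end{lemma}

\begin{proof}
In this proof the constants may depend on $k$.

\emph{Step 1. Two real solutions.} Put $X=\om e^\tau$. On compact subsets of $0<X<\infty$, equation \eqref{hom} converges to the Bessel equation
\[
(X\p_X)^2Y=k^2(1-X^2)Y .
\]
Fix real solutions $\mathcal J_\pm$ of this equation with $\mathcal J_\pm\sim X^{\pm k}$ as $X\to0$. Let $Y_-$ be the solution of \eqref{hom} with the same Cauchy data as $\om^k\mathcal J_-(X)$ at $X=1$. Let $Y_+$ be the solution with $\dot Y_+(R_0)=0$ and $Y_+(R_0)$ independent of $\om$, normalized so that $r^{-k}Y_+\to1$ at infinity when $\om=0$.

For any solution, the functions $\alpha_\pm=\frac12e^{\mp k\tau}(Y\pm\dot Y/k)$ satisfy
\[
\dot\alpha_\pm=\pm\tfrac k2(Q-1)e^{\mp k\tau}Y .
\]
By \eqref{expand}, the integral of $|Q-1|\,d\tau$ over $R\le r\le\eta/\om$ is $O(R^{-2}+\eta^2+\om|\log\om|)$ for $\eta\le2$. Gronwall's inequality, used forwards for $Y_+$ and backwards for $Y_-$, gives
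\begin{equation}\label{inner}
|Y_\pm|+|\dot Y_\pm|\le Cr^{\pm k}\qquad(r\le2/\om).
\end{equation}
Inserting this in the equations for $\alpha_\pm$, with $R$ large and $\eta$ small, we get
\begin{equation}\label{middle}
r^{\mp k}(Y_\pm,\dot Y_\pm)\to(1,\pm k)\qquad\text{as } r\to\infty,\ \om r\to0 .
\end{equation}
Consequently $Y_-\to Y^0$ locally in $r$ and $\om^kY_+\to\mathcal J_+$ locally in $X$, both in $C^1$. The Wronskian $\mathcal W=Y_-\dot Y_+-Y_+\dot Y_-$ tends to $2k$.

For $X\ge\frac12$ the function $\tilde Y=\sqrt XY$ satisfies $\tilde Y_{XX}+k^2\tilde Y=O(X^{-2})\tilde Y$, uniformly in $\om$. So the amplitudes $e^{\mp ikX}(\tilde Y_X\pm ik\tilde Y)$ are bounded in terms of the data at $X=1$, and they converge at the rate $1/X$. Hence
\begin{equation}\label{outer}
|Y_\pm|+|\p_XY_\pm|\le C\om^{\mp k}X^{-1/2}\qquad(X\ge\tfrac12),
\end{equation}
and, for a constant $\lambda_k\ne0$ determined by $\mathcal J_+$,
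\begin{equation}\label{far}
\om^k\sqrt X\,e^{-ikX}(\p_X+ik)Y_+\to\lambda_k\qquad\text{as }\om\to0,\ X\to\infty .
\end{equation}

\emph{Step 2. The values $\Lambda[Y_\pm]$.} Let $\psi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, split the integral in $\Lambda$ by means of $\psi(\sqrt\om\,r/R)$. For the outer part put
\[
g_\pm=\big(1-\psi(\sqrt\om\,r/R)\big)\frac huZ_\pm,\qquad \mathcal Lg=\Big(\frac g{ikd}\Big)' .
\]
On the support of $g_\pm$, $|d|$ is comparable to $\om r$. From \eqref{hom}, \eqref{expand}, \eqref{inner} and \eqref{outer},
\[
|\mathcal L^jg_\pm|\le C_j\begin{cases}(\om r^2)^{-j}r^{1\pm k},&r\le1/\om,\\ \om^{\mp k}r^{1-j}(\om r)^{1/2},&r\ge1/\om,\end{cases}
\]
with $C_j$ independent of $R$. Integrate by parts $k+2$ times. The first boundary term at $r_1$ cancels the last term of $\Lambda$. The other boundary terms are $O(\om^{\mp k}(\om r_1)^{-1/2})$. So the outer part, together with the last term of $\Lambda$, is bounded by
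\begin{equation}\label{tail}
C\Big(R^{-k-2}\om^{-1\mp k/2}+\om^{k\mp k}+\om^{\mp k}(\om r_1)^{-1/2}\Big).
\end{equation}

For $Y_-$ this tends to $0$. The integrand of the inner part is dominated by $Cr^{1-k}$, and $k\geq3$. Therefore
\[
\Lambda[Y_-]\to E_k\neq0 .
\]
For $Y_+$, the bounds \eqref{inner} and \eqref{tail} give $|\Lambda[Y_+]|\le C\om^{-k}$.

For $k=m$ we need the leading term. In this case the last term in \eqref{tail} is $O(\om^{-1-m/4})$, which is $o(\om^{-1-m/2})$. In the inner part substitute $r=\om^{-1/2}\varsigma$. By \eqref{expand}, \eqref{inner}, \eqref{middle} and dominated convergence, the inner integral equals
\[
\frac{m\,e^{-im\phi_0}}{(\ga-1)q^2}\,\om^{-\nu}\Big(\int_0^\infty\psi(\varsigma/R)\,\varsigma^{2\nu-1}e^{im\varsigma^2/(2q)}d\varsigma+o(1)\Big).
\]
As $R\to\infty$, the last integral converges to the standard value $\frac12\Gamma(\nu)(2q/m)^\nu e^{i\pi\nu/2}$ of the oscillatory integral. Let first $\om\to0$ and then $R\to\infty$. For the ratio $\mathcal B=\Lambda[Y_+]/\Lambda[Y_-]$ we conclude that $|\mathcal B|\le C\om^{-k}$ for every $k$, and that for $k=m$
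\begin{equation}\label{B}
\mathcal B=\om^{-\nu}\Big(\frac{m\,s_0e^{-im\phi_0}}{2(\ga-1)q^2E_m}\Gamma(\nu)\Big(\frac{2q}m\Big)^\nu e^{i\pi\nu/2}+o(1)\Big).
\end{equation}

\emph{Step 3. The exit condition.} Let $Y=Y_+-\mathcal BY_-$. Solving the first identity in \eqref{dual}, applied to $Y_\pm$, for $(\tilde F,G)$ gives
\[
D_k=-\frac{q\Lambda[Y_-]}{\mathcal W}(aZ+ikdY)(r_1).
\]
At $r=r_1$ define
\[
\mu=-\frac{aX}{qd},\qquad \cR_k=\frac{Y_X+ikY}{Y_X-ikY}.
\]
Then $\mu=(q+o(1))/r_1$, $X=\om r_1+o(1)$, and
\[
aZ+ikdY=\frac{(1-\mu)d}2\,(Y_X-ikY)\Big(\cR_k-\frac{1+\mu}{1-\mu}\Big).
\]
Since $\om^{2k}\mathcal B\to0$, the term $\mathcal BY_-$ is negligible in \eqref{far}, by \eqref{outer}. As $Y_+$ is real,
\[
\om^k\sqrt X(Y_X+ikY)=\lambda_ke^{ikX}+o(1),\qquad \om^k\sqrt X(Y_X-ikY)=\bar\lambda_ke^{-ikX}+o(1).
\]
This proves the factorization of $D_k$ and \eqref{phase}.

Finally, $Y_\pm$ are real, so $X\Im(\bar YY_X)=\mathcal W\Im\mathcal B$ exactly. Hence
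\[
|\cR_k|^2-1=\frac{4k\Im(\bar YY_X)}{|Y_X-ikY|^2}=\Big(\frac{8k^2}{|\lambda_k|^2}+o(1)\Big)\om^{2k}\Im\mathcal B .
\]
For $k\ge2m$ this is $O(\om^{2m})=o(1/r_1)$. For $k=m$ we insert \eqref{B} and obtain \eqref{gain}--\eqref{T}.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}

Let $m\ge k_0$, and let $\om$ be small with $r_1\om^{3m/2-1}$ in a fixed compact subset of $(0,\infty)$. For the finitely many multiples $k$ of $m$ with $2m\le k<k_1$, \eqref{gain} gives $|\cR_k|<\frac{1+\mu}{1-\mu}$, so $D_k\ne0$. Together with Lemma \ref{high} this proves condition (ii).

For (i), let $X_j=(2\pi j-\theta_m)/(2m)$ for $j\in\mathbb N$, and consider parameters with
\begin{equation}\label{strip}
|\om r_1-X_j|\le\frac\pi{4m}.
\end{equation}
By \eqref{phase} the principal logarithm $\Theta=\log\big(\frac{1-\mu}{1+\mu}\cR_m\big)$ is continuous there, and $D_m$ is $\Theta$ times a continuous nowhere vanishing function. On the two edges of \eqref{strip} we have $\Im\Theta=\pm\pi/2+o(1)$. By \eqref{gain},
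\begin{equation}\label{re}
\frac{r_1}{2q}\Re\Theta=r_1\om^{3m/2-1}\,\mathcal A(r_b,\om)-1+o(1),\qquad \mathcal A=\Im\big(T\om^{im\ka_2/(2q)}\big).
\end{equation}
We use $\om r_1$ as one coordinate of $\cP$. It remains to choose the second coordinate so that $\Re\Theta$ has opposite signs on the other two sides. The winding number of $\Theta$, and hence of $D_m$, is then $\pm1$.

First suppose $\ka_2=0$. At $\om=0$ we then have $\phi=0$, $s_0>0$, $G_0>0$ and $r_c=r_b$. Since $Y^0>0>Z^0$, all three terms of $E_m$ are negative. For $m\equiv4\pmod 8$ we have $e^{i\pi\nu/2}=-i$. Therefore
\begin{equation}\label{noswirl}
\mathcal A=|T|\qquad\text{if }\ka_2=0 .
\end{equation}

{\bf Case (B).} There are arbitrarily small $\om_*>0$ with $\mathcal A(r_b,\om_*)=|T|$. This is clear if $\ka_2\neq0$, and otherwise it follows from \eqref{noswirl}. Choose $j$ so that $X_j\om_*^{3m/2-2}|T|=2+o(1)$. Take $\om\in[\om_*/2,\om_*]$ as the second coordinate. By \eqref{re}, $\Re\Theta>0$ at $\om=\om_*$ and $\Re\Theta<0$ at $\om=\om_*/2$.

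{\bf Case (A).} For a constant $L>0$ define $\om_*$ by $r_1\om_*^{3m/2-1}=L$, and choose $X_j$ nearest to $\om_*r_1$. Then $\om/\om_*\to1$ on \eqref{strip} as $r_1\to\infty$. By \eqref{re} it suffices to find $r_b^\pm\in I$ such that
\begin{equation}\label{goal}
L\mathcal A(r_b^-,\om_*)\le1-\eta,\qquad L\mathcal A(r_b^+,\om_*)\ge1+\eta,
\end{equation}
with $L$ and $\eta>0$ independent of $r_1$. The second coordinate is then $r_b$, running between $r_b^-$ and $r_b^+$.

If $\ka_2\ne0$, take $L=2/\min_I|T|$. Since $q$ is strictly increasing, the argument of $T\om_*^{im\ka_2/(2q)}$ changes by more than $2\pi$ across $I$ once $r_1$ is large. So $\mathcal A=\pm|T|$ at some points $r_b^\pm$, and \eqref{goal} holds.

If $\ka_2=0$, then by \eqref{noswirl} it suffices to show that $|T|$ is not constant on $I$. By \eqref{bg}, $u$ is a fixed strictly decreasing function of $r/q$. By \eqref{prandtl}, $u(r_b)$ decreases with $r_b$. Hence $r_b/q$ increases with $r_b$.

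For $\om=0$ the coefficients $a$ and $Q$ depend only on $r/q$. So for the solution $Y^0$ with $k=m$ we have $N(r)=q^{-m}N_m(r/q)$, where $N_m$ is decreasing and does not depend on $r_b$. Also $s_0$ does not depend on $m$. Let $r_b^-<r_b^+$ be the endpoints of $I$. By \eqref{T} and Lemma \ref{lop},
\[
\frac{|T(r_b^+)|}{|T(r_b^-)|}\ge\frac1C\Big(\frac{q(r_b^+)}{q(r_b^-)}\Big)^{3m/2-2},
\]
with $C$ independent of $m$. The right side exceeds $1$ for large $m$. This completes the proof of Proposition \ref{linear}. \qed

\section{Nonlinear rotating waves}\label{sec4}

Fix a critical rectangle $\cP$ from Proposition \ref{linear} and an integer $n\ge3$. Constants may now depend on $\cP$ and $n$. We write $\|\cdot\|_j$ for the norm of the periodic Sobolev space $H^j$ in $y$, and $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product in $y$.

Straighten the shock by setting
\[
r=x+\eta(x)\zeta(y),\qquad \eta(x)=\frac{r_1-x}{r_1-r_b},\qquad x\in[r_b,r_1].
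\]
The first equation in \eqref{exact} becomes
\[
(\mathcal G_V+\eta\zeta'\cM)V_x=(1+\eta'\zeta)(\cM V_y-\mathcal G_r).
\]
No derivative of $s$ occurs here. Insert $s=\mathcal S(\zeta,\zeta')$ and put $\cV=(V,\zeta,\zeta')$. For small $\cV$ the problem takes the form
\begin{equation}\label{nl}
\begin{cases}
V_x=\mathbb M(x,\cV)V_y+\mathbb F(x,\cV),\\
V|_{x=r_b}=\mathcal H(\zeta,\zeta'),\qquad (dV_1+aV_2)|_{x=r_1}=0 .
\end{cases}
\end{equation}
The coefficients are smooth, with $\mathbb M(x,0)=\cM(x)$ and $\mathbb F={\bf g}'(x)s_L+O(|\cV|^2)$, where $s_L$ is given by \eqref{linrh}.

\subsection{A symmetrizer and the a priori estimate}

\begin{lemma}\label{sym}
There are smooth functions $\sigma_1(x),\sigma_2(x)$ such that, for all parameters in $\cP$, the matrix
\[
\Sigma_0=\begin{pmatrix}-\sigma_1K&\sigma_2\\ \sigma_2&\sigma_1\end{pmatrix}
\]
has the following properties.
\begin{enumerate}[(1)]
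\item $\Sigma_0$ is invertible and $\Sigma_0\cM$ is symmetric.
\item $\Sigma_0'$ is positive definite wherever $K\le0$.
\item The quadratic form of $\Sigma_0$ is positive on ${\bf e}$ at $x=r_b$, and negative on $(a,-d)^t$ at $x=r_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry of $\Sigma_0\cM$ follows from $b=aK$. Take
\[
(\sigma_1,\sigma_2)=(-e^{-Lx},L_0)\ \text{ for } x\le R_0,\qquad (\sigma_1,\sigma_2)=(e^{Lx},-L_1)\ \text{ for } x\ge2R_0 .
\]
On $[R_0,2R_0]$, where $K>0$, join these by a smooth path which avoids $(0,0)$.

Where $K\le0$ we have $\Sigma_0'=\operatorname{diag}(-(\sigma_1K)',\sigma_1')$ and $\sigma_1'>0$. The first entry is $e^{-Lx}(L|K|+K')$ for $x\le R_0$, and $e^{Lx}(L|K|-K')$ for $x\ge2R_0$. At a zero of $K$ we have $K'>0$ in the first region and $K'<0$ in the second. So (2) holds for large $L$.

At $r_1$ the form in (3) equals $\sigma_1(d^2-Ka^2)+2L_1ad$. It is negative for large $L_1$, because $d(r_1)<0$. At $r_b$ the form equals $e^{-Lr_b}(Ke_1^2-e_2^2)+2L_0e_1e_2$. In case (a) of \eqref{cases} take $|L_0|$ large with $L_0e_2>0$. In case (b) take $L_0=0$; in that case $K>0$ on $[r_b,R_0]$.

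Finally, $\det\Sigma_0=-\sigma_1^2K-\sigma_2^2$. This is negative where $K>0$. It is also negative where $K\le0$, since $|\sigma_2|$ is large there.
\end{proof}

For small $\cV$ let $\Sigma(x,\cV)$ be the symmetric matrix with
\[
\Sigma_{22}=\sigma_1,\qquad\Sigma_{12}=\sigma_2,\qquad \Sigma_{11}=\frac{\sigma_1\mathbb M_{21}+\sigma_2(\mathbb M_{11}-\mathbb M_{22})}{\mathbb M_{12}} .
\]
Then $\Sigma\mathbb M$ is symmetric and $\Sigma(x,0)=\Sigma_0$.

For $l\geq1$ let $\mathcal T_l$ be the space of real trigonometric polynomials in $my$ of degree at most $l$, and let $\Pi$ be the orthogonal projection onto it. For $\zeta\in\mathcal T_l$ consider the initial value problem
\begin{equation}\label{gal}
\Pi\big(\Sigma(V_x-\mathbb MV_y-\mathbb F)\big)=0,\qquad V(r_b)=\Pi\mathcal H(\zeta,\zeta'),\qquad V(x)\in\mathcal T_l^2 .
\end{equation}
Since $\Sigma_0$ is invertible, this is a regular system of ordinary differential equations as long as $|\cV|$ is small.

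\begin{lemma}\label{apriori}
There are $\varrho_0>0$, $C$ and $C_k$, independent of $l$, with the following property. Suppose that $V$ solves \eqref{gal} on $[r_b,r_1]$ and satisfies the exit condition in \eqref{nl}. Suppose also that $\varrho:=\sup_x\|\cV\|_2\le\varrho_0$, and that the Fourier coefficients of $\zeta$ satisfy $\hat\zeta_{\pm m}=\eps/2>0$. Then
\[
\sup_x\|V\|_{n-1}+\|\zeta\|_{n+1}\le C\eps,\qquad |D_m|\le C\eps,\qquad |\hat\zeta_k|\le C_k\eps^2\quad(k\ne\pm m).
\]
\end{lemma}

\begin{proof}
Put
\[
\cE_j^2=\int_{r_b}^{r_1}\|V\|_j^2\,dx+\|V(r_1)\|_j^2+\|\zeta\|_{j+1}^2 .
\]
Call a term \emph{negligible} if it is bounded by $C\cE_n\cE_{n-1}+C\varrho\,\cE_n^2$.

\emph{Step 1. The derivative in $x$.} By \eqref{gal},
\begin{equation}\label{vx}
V_x=\cM V_y+{\bf g}'s_L+\mathcal Q,
\end{equation}
where
\[
\mathcal Q=\Sigma_0^{-1}\Pi\big((\Sigma_0-\Sigma)V_x+(\Sigma\mathbb M-\Sigma_0\cM)V_y+\Sigma\mathbb F-\Sigma_0{\bf g}'s_L\big).
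\]
Since $H^1$ is an algebra, $\|V_x\|_1\le C\varrho$ for small $\varrho_0$. Thus $\cV$ and its first derivatives are $O(\varrho)$ pointwise. The Moser product and composition inequalities then give, for each $x$,
\begin{equation}\label{Q}
\|V_x\|_{n-1}\le C\|\cV\|_n,\qquad \|\mathcal Q\|_{n-1}\le C\varrho\|\cV\|_n .
\end{equation}
They also give $\|V(r_b)\|_j\le C\|\zeta\|_{j+1}$ for $j\le n$. In particular $\sup_x\|V\|_{n-1}\le C\cE_n$, and so $\varrho\le C\cE_n$.

\emph{Step 2. The energy identity.} Let $W=\p_y^nV$. Apply $\p_y^n$ to \eqref{gal} and take the inner product with $W\in\mathcal T_l^2$. The projection drops out. The commutators $[\p_y^n,\Sigma]V_x$ and $[\p_y^n,\Sigma\mathbb M]V_y$ are $O(\varrho\|\cV\|_n)$ in $L^2$. Since $\Sigma$ and $\Sigma\mathbb M$ are symmetric,
\[
\frac d{dx}\langle\Sigma W,W\rangle=\langle\Sigma_0'W,W\rangle+2\langle\Sigma_0{\bf g}'\p_y^ns_L,W\rangle+O(\varrho\|\cV\|_n^2).
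\]
The integral of the entropy term is negligible. To see this, use \eqref{vx} to write
\[
W=\cM^{-1}\p_y^{n-1}(V_x-{\bf g}'s_L-\mathcal Q).
\]
The last two terms give negligible contributions at once. In the first we integrate by parts in $x$, using that $s_L$ does not depend on $x$. What remains pairs $\p_y^ns_L$ with $\p_y^{n-1}V$, in the interior and at the two ends, and is negligible.

At $r_1$ the vector $W$ is a multiple of $(a,-d)^t$. At $r_b$,
\[
\|W-\Delta\,{\bf e}\,\p_y^{n+1}\zeta\|_0\le C(\|\zeta\|_n+\varrho\|\zeta\|_{n+1}).
\]
Integrate the energy identity and use Lemma \ref{sym}(3). We find that
\begin{equation}\label{en1}
C^{-1}\big(\|\p_y^{n+1}\zeta\|_0^2+\|W(r_1)\|_0^2\big)+\int_{r_b}^{r_1}\langle\Sigma_0'W,W\rangle\,dx
\end{equation}
is bounded above by a negligible term.

\emph{Step 3. The elliptic region.} By \eqref{vx} and \eqref{Q},
\begin{align*}
\frac d{dx}\langle W_2,\p_y^{n-1}V_1\rangle&=\langle W_2,\p_y^{n-1}\p_xV_1\rangle-\langle W_1,\p_y^{n-1}\p_xV_2\rangle\\
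&=b\|W_1\|_0^2+a\|W_2\|_0^2+O\big((\|\zeta\|_n+\varrho\|\cV\|_n)\|W\|_0\big).
\end{align*}
Multiply by $K_+^2$, where $K_+=\max(K,0)$, and integrate by parts in $x$. This shows that
\begin{equation}\label{en2}
\int_{r_b}^{r_1}K_+^2\big(b\|W_1\|_0^2+a\|W_2\|_0^2\big)dx
\end{equation}
is negligible. By Lemma \ref{sym}(2) and compactness, $\Sigma_0'+L_2K_+^2\operatorname{diag}(b,a)$ is uniformly positive definite for large $L_2$. Add $L_2$ times \eqref{en2} to \eqref{en1}. For small $\varrho_0$ we obtain
\begin{equation}\label{compact}
\cE_n\le C\cE_{n-1}.
\end{equation}

\emph{Step 4. The low modes.} By \eqref{compact} there is $k_*$, independent of $l$, such that $\cE_n$ is bounded by a constant times the contribution of the modes $|k|\le k_*$.

Fix $k\in m\mathbb Z$. By \eqref{vx} and \eqref{Q}, the $k$-th Fourier coefficient of $V$ solves the linearized initial value problem with errors $O(\varrho\,\cE_n)$. Together with the exit condition this gives
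\begin{equation}\label{low}
\sup_x|\hat V_k|\le C_k(|\hat\zeta_k|+\varrho\,\cE_n),\qquad |D_k\hat\zeta_k|\le C_k\varrho\,\cE_n .
\end{equation}
On $\cP$ we have $D_k\ne0$ for every $k\in m\mathbb Z\setminus\{\pm m\}$. Hence $\cE_n\le C\eps+C\varrho\,\cE_n$. For small $\varrho_0$ it follows that $\cE_n\le C\eps$, and then $\varrho\le C\eps$. The remaining estimates follow from \eqref{low}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal T_l'$ be the subspace of $\mathcal T_l$ without the modes $\pm m$, and set
\[
\zeta=\eps(\cos my+\tilde\zeta),\qquad \tilde\zeta\in\mathcal T_l' .
\]
Let $\mathcal O$ be the set of points of $[0,\eps_0]\times\mathcal T_l'\times\operatorname{int}\cP$ for which \eqref{gal} has a solution on $[r_b,r_1]$ with $\varrho<\varrho_0$. This set is relatively open and contains the whole slice $\eps=0$. For $\eps>0$ define
\[
\Phi=\eps^{-1}(dV_1+aV_2)|_{x=r_1}\in\mathcal T_l .
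\]
For each $\eps$ this is a map between spaces of the same finite dimension.

Solutions of \eqref{gal} depend differentiably on $\zeta$, so $\Phi$ extends continuously to $\eps=0$. There it multiplies the $k$-th Fourier coefficient of $\cos my+\tilde\zeta$ by $\Delta e^{ik\phi(r_1)}D_k$. The part acting on $\mathcal T_l'$ is invertible at every point of $\cP$. Since $\cP$ is convex, this part can be deformed to a constant invertible map. Hence the Brouwer degree of $\Phi$ at $\eps=0$ is, up to sign, the winding number of $D_m$. So it equals $\pm1$.

Choose $\eps_0$, independently of $l$, so that
\[
C\eps_0<\min\Big(\frac{\varrho_0}2,\ \min_{\p\cP}|D_m|\Big),
\]
where $C$ is the constant in the bounds $\varrho\le C\eps$ and $|D_m|\le C\eps$ from Lemma \ref{apriori} and its proof. Then, on the zero set of $\Phi$, $\tilde\zeta$ is bounded, $\varrho\le\varrho_0/2$, and the parameters stay away from $\p\cP$. So the zero set is a compact subset of $\mathcal O$. By the homotopy invariance of the degree, $\Phi$ has a zero for every $\eps\in(0,\eps_0]$ and every $l$.

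Fix $\eps$ and let $l\to\infty$. Along a subsequence the parameters converge in $\cP$. After an affine change of $x$ we may regard the interval as fixed. By Lemma \ref{apriori} and \eqref{Q}, a further subsequence of $(V,\zeta)$ converges in $C(H^{n-2})\times H^n$. The derivatives $V_x,V_y$ converge weakly in $L^2$, and the coefficients in \eqref{gal} converge uniformly. Since $\Sigma$ is invertible, the limit solves \eqref{nl}. It has $\hat\zeta_{\pm m}=\eps/2$ and satisfies the estimates of Lemma \ref{apriori}. Using the equation to express the derivatives in $x$, we get
\[
\|V\|_{C^{n-2}}\le C\eps .
\]
The functions $\zeta/\eps$ are bounded in $H^{n+1}$, and each of their Fourier coefficients with $k\ne\pm m$ tends to $0$ as $\eps\to0$. Hence $\zeta/\eps\to\cos my$ in $C^{n-1}$.

We now return to the physical variables as in Section \ref{sec2}. For small $\eps$ the radial velocity is positive, $[p]>0$, and the shock lies inside $\Omega$. On the shock
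\[
\vth=y+\int_{r_b}^{r_b+\zeta(y)}\frac{w^-}{r}\,dr,
\]
which is $O(\eps)$-close to $y$ in $C^n$. So the shock is a graph $r=f(\vth)$, and \eqref{mainest} holds with $n-2$ in place of $n$. In particular $f$ is not constant. The pressure on $r=r_1$ is the constant $\bar p^+(r_1;r_b)$.

Thus we have solved Problem I. Since $n\ge3$ was arbitrary, statements (A) and (B) and the bounds on $\om$ follow from Proposition \ref{linear}. \qed

\end{document}
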